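\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, eucal}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
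\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\derb}{\cD^{\mathrm{b}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\id}{id}

\title[An optimal localisation theorem]{An optimal localisation theorem for the K-theory of exact categories}
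\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic K-theory, homotopy K-theory, localisation theorem, exact category}

\begin{document}

\begin{abstract}
We assign a depth $m$ and a width $d$ to every extension-closed subcategory of an exact $\infty$-category, and prove that algebraic K-theory satisfies localisation whenever $d\le m$. The localisation sequence extends to degree $d-m-1$ of non-connective K-theory and to all degrees of homotopy K-theory. Both the inequality and the range are optimal. The theorem applies to all filtering subcategories, and so strengthens the hypothesis and the conclusion of Winges' localisation theorem at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cU$ be an extension-closed subcategory of an exact $\infty$-category $\cC$. A localisation theorem asserts that
\begin{equation}\label{eq:loc}
 \K(\cU)\to\K(\cC)\to\K(\cC/\cU)
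\end{equation}
is a cofibre sequence of connective spectra. Such theorems are known for Serre subcategories of abelian categories \cite{Qui}, for s-filtering subcategories of ordinary exact categories \cite{Sch}, and for thick subcategories of stable $\infty$-categories \cite{HLS}. They are also known for special subcategories, where the functor $\derb(\cU)\to\derb(\cC)$ on stable envelopes is fully faithful \cite{NW,HM}.

Winges \cite[Theorem~1.2]{Win} proved a localisation theorem which does not require this full faithfulness. It states that \eqref{eq:loc} is a cofibre sequence if $\cU$ is idempotent complete and \emph{strongly left filtering}, the quotient being formed in Waldhausen $\infty$-categories. His result implies Barwick's theorem of the heart \cite{Bar15}. It therefore cannot hold for non-connective K-theory $\bbK$, for which the theorem of the heart fails \cite{RSW}. Efimov \cite{Efi26} has since found the precise range in which the theorem of the heart holds, and has proved it in all degrees for homotopy K-theory $\KH$.

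In this article we determine how far the hypothesis of the localisation theorem can be relaxed, and how far the sequence extends. Both answers are given in terms of sheaves on $\cU$, by which we mean left exact functors $\cU^\op\to\Ab$. Sheaves have a flat dimension (Definition~\ref{def:flat}), which is the usual one if $\cU$ is the category of finitely generated projective modules over a ring.

\begin{defn}\label{def:main}
For $v\in\cU$ and $i\ge1$, the \emph{obstruction sheaf} $R^i(v)$ is the sheafification on $\cU$ of the functor $\Ext^i_\cC(-,v)$.
\begin{enumerate}
 \item The subcategory $\cU$ has \emph{depth at least $m$} if $R^i(v)=0$ for all $v\in\cU$ and $1\le i\le m$.
 \item It has \emph{width at most $d$} if every sheaf obtained from the obstruction sheaves by kernels, cokernels and extensions has flat dimension at most $d$.
\end{enumerate}
\end{defn}

The depth is always at least $1$. In the following statements, $\cC/\cU$ may be the cofibre of the inclusion either in Waldhausen or in exact $\infty$-categories.

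\begin{theorem}\label{thm:main}
Suppose that $\cU\subseteq\cC$ has depth at least $m$ and width at most $d$, where $0\le d\le m$.
\begin{enumerate}
 \item If $\cU$ is idempotent complete, then \eqref{eq:loc} is a cofibre sequence of connective spectra.
 \item The map $\bbK(\cU)\to\fib\big(\bbK(\cC)\to\bbK(\cC/\cU)\big)$ is bijective on $\pi_j$ for $j\ge d-m-1$, and injective on $\pi_{d-m-2}$.
 \item The sequence $\KH(\cU)\to\KH(\cC)\to\KH(\cC/\cU)$ is a cofibre sequence of spectra.
\end{enumerate}
The same conclusions hold if the hypothesis is satisfied by $\cU^\op\subseteq\cC^\op$.
\end{theorem}

Filtering subcategories have width at most $1$, and strongly filtering subcategories have width $0$. This gives the following refinement of Winges' theorem.

\begin{cor}\label{cor:filtering}
If $\cU$ is left or right filtering in $\cC$, then assertions (1) and (3) hold, and the map in (2) is bijective on $\pi_j$ for $j\ge-1$. If $\cU$ is strongly left filtering, this map is bijective for $j\ge-2$. Both bounds are sharp.
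\end{cor}

The theorem also covers subcategories subject to no filtering condition, for example any quasi-abelian extension-closed subcategory of any exact $\infty$-category. Its hypothesis cannot be weakened for any choice of $\cU$, in the following sense.

\begin{theorem}\label{thm:converse}
Let $\cU$ be an idempotent complete exact $\infty$-category, let $m\ge1$, and let $\cB$ be a Serre subcategory of sheaves on $\cU$ which is closed under colimits. The following are equivalent:
\begin{enumerate}
 \item every sheaf in $\cB$ has flat dimension at most $m$;
 \item \eqref{eq:loc} is a cofibre sequence for every extension-closed embedding $\cU\subseteq\cC$ of depth at least $m$ whose obstruction sheaves lie in $\cB$.
\end{enumerate}
\end{theorem}

In particular, $\cU$ satisfies localisation in \emph{every} ambient exact $\infty$-category if and only if all sheaves on $\cU$ have flat dimension at most $1$. The range of degrees is optimal as well.

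\begin{theorem}\label{thm:sharp}
For all $0\le d\le m$ with $m\ge1$, there is an extension-closed subcategory of depth at least $m$ and width at most $d$ for which the map in Theorem~\ref{thm:main}(2) is not surjective on $\pi_{d-m-2}$.
\end{theorem}

\begin{rem}
\ \begin{enumerate}
 \item The main K-theoretic input is a theorem of Burklund--Levy \cite{BL} and Efimov \cite{Efi26} on categories with bounded t-structures, recalled as Theorem~\ref{thm:BLE}. We reduce the localisation problem to it by building a category with a bounded t-structure out of the obstruction sheaves. Theorem~\ref{thm:sharp} is likewise derived from Efimov's examples.
 \item The inequality $d\le m$ is modelled on the Tor-amplitude condition which Burklund and Levy impose on coconnective rings with regular coherent $\pi_0$. Here no regularity or coherence is required of $\cU$. The gluing construction in Section~\ref{sec:localisation} is in the spirit of those in \cite{LT,Efi25}.
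 \item Theorem~\ref{thm:converse} concerns a class of embeddings. A single embedding whose width exceeds its depth may still satisfy localisation.
\end{enumerate}
\end{rem}

Sections~\ref{sec:sheaves} and~\ref{sec:quotients} contain preliminaries on sheaves and quotients. Theorem~\ref{thm:main} is proved in Section~\ref{sec:localisation} and applied in Section~\ref{sec:applications}. Section~\ref{sec:optimality} proves the optimality statements. The appendix is only needed to compare the two kinds of quotient.

\subsection*{Conventions}
\begin{enumerate}
 \item Categories are $\infty$-categories unless they are called ordinary. Exact and Waldhausen categories are small and are understood as in \cite{Bar15,Bar16}. We write $\mono$ for ingressive and $\epi$ for egressive morphisms.
 \item Grading is homological, and $\hom$ is the mapping spectrum of a stable category.
 \item The stable envelope $\derb(\cW)$ of an additive Waldhausen category is the initial stable category with an exact functor from $\cW$. An exact category $\cC$ is an extension-closed subcategory of $\derb(\cC)$ \cite{Kle}, and $\Ext^i_\cC:=\pi_{-i}\hom_{\derb(\cC)}$.
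 \item A \emph{localising invariant} $E$ is a functor from small stable categories to spectra such that $E(\cY)\to E(\cZ)\to E(\cZ/\cY)$ is a cofibre sequence for every full stable subcategory $\cY\subseteq\cZ$. Examples are $\bbK$ and $\KH$. We put $E(\cW):=E(\derb(\cW))$.
 \item For exact $\cC$ we have $\K(\cC)\simeq\K(\derb(\cC))$ by \cite[Theorem~1.7]{SW}. If $\cC$ is idempotent complete, this spectrum is $\tau_{\ge0}\bbK(\cC)$ by \cite[Section~5]{NW}.
\end{enumerate}

\section{Sheaves on an exact category}\label{sec:sheaves}

For an exact category $\cU$, put $\cD(\cU):=\Ind(\derb(\cU))$. By \cite[Section~2]{NW}, this is the stabilisation of the Grothendieck prestable category of left exact presheaves on $\cU$. We use the following consequences.
\begin{enumerate}
 \item $\cD(\cU)$ has a right complete t-structure compatible with filtered colimits. The objects of $\cU$ are connective. An object $X$ is coconnective precisely if $\hom(u,X)$ is coconnective for all $u\in\cU$.
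 \item The sheafification functor $\Lambda\colon\Fun^\oplus(\cU^\op,\Sp)\to\cD(\cU)$ is t-exact and preserves colimits. In particular, $\pi_iX$ is the sheafification of $\pi_i\hom(-,X)$.
 \item The heart is the category $\Sh(\cU)$ of sheaves. An additive functor $F\colon\cU^\op\to\Ab$ has trivial sheafification precisely if every element of every $F(u)$ is killed by some egressive $u'\epi u$.
\end{enumerate}
It follows that every class in $\Ext^i_\cU(u,v)$ with $i\ge1$ is killed by an egressive onto $u$.

\begin{defn}\label{def:flat}
A \emph{test functor} is a colimit-preserving functor $\Phi\colon\cD(\cU)\to\Sp$ with $\Phi(\cU)\subseteq\Sp_{\le0}$. An object $X\in\cD(\cU)$ has \emph{flat dimension at most $d$} if $\Phi(X)\in\Sp_{\le d}$ for all test functors $\Phi$. It is \emph{flat} if this holds for $d=0$.
\end{defn}

The objects of flat dimension at most $d$ are closed under extensions and filtered colimits. The cofibre of a map between flat objects has flat dimension at most $1$.

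Now let $\cU\subseteq\cC$ be extension-closed. For $x\in\cC$ and $i\ge1$, define
\[ R\Gamma(x):=\hom_{\derb(\cC)}(-,x)|_\cU\in\cD(\cU),\qquad \Gamma(x):=\tau_{\ge0}R\Gamma(x),\qquad R^i(x):=\pi_{-i}R\Gamma(x). \]
Then $\Gamma(x)\simeq\Lambda(h_x)$, where $h_x$ is the restriction to $\cU$ of the connective mapping spectrum of $\cC$ into $x$. For $v\in\cU$ we get $\Gamma(v)\simeq v$, and $R^i(v)$ is the obstruction sheaf. We have $R^1(v)=0$, because a class in $\Ext^1_\cC(u,v)$ is represented by an exact sequence in $\cU$ and is killed by its egressive. The depth is at least $m$ precisely if
\begin{equation}\label{eq:depth}
 \fib\big(v\to R\Gamma(v)\big)\in\cD(\cU)_{\le-m-2}\quad\text{for all }v\in\cU.
\end{equation}
In particular, $\derb(\cU)\to\derb(\cC)$ is fully faithful if all obstruction sheaves vanish.

An exact sequence $\xi=(x\mono y\epi z)$ in $\cC$ induces a cofibre sequence $R\Gamma(x)\to R\Gamma(y)\to R\Gamma(z)$. Put
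\[ N_\xi:=\cofib\big(\Gamma(x)\to\Gamma(y)\big),\qquad B_\xi:=\coker\big(\pi_0\Gamma(y)\to\pi_0\Gamma(z)\big)\subseteq R^1(x). \]
The long exact sequence of homotopy sheaves yields a cofibre sequence, natural in $\xi$,
\begin{equation}\label{eq:NB}
 N_\xi\to\Gamma(z)\to B_\xi.
\end{equation}

Call a sheaf $X$ \emph{torsion} if for every map $u\to X$ with $u\in\cU$ there is an egressive $y\epi u$ in $\cC$ such that $\Gamma(y)\to u\to X$ is zero.

\begin{lem}\label{lem:torsion}
\ \begin{enumerate}
 \item Torsion sheaves are closed under subobjects and quotients. The sheaves $R^i(x)$ are torsion for all $x\in\cC$ and $i\ge1$.
 \item Suppose that $B_\xi$ has flat dimension at most $d$ for every exact sequence $\xi$ ending in an object of $\cU$. Then the same is true for all torsion sheaves, and $\cU$ has width at most $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Closure under subobjects is clear. A section of a quotient sheaf lifts after restriction along an egressive of $\cU$, and egressives compose. This proves closure under quotients. Similarly, a section of $R^i(x)$ comes from a class in $\Ext^i_\cC(u',x)$ after restriction along an egressive $u'\epi u$ of $\cU$. That class is killed by an egressive of $\cC$.

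A torsion sheaf $X$ is the filtered union of the images of maps $u\to X$. Write such an image as $\pi_0u/J$, and choose an egressive $y\epi u$ such that $\Gamma(y)$ maps into $J$. Then $J$ is the filtered union of the images of the maps $\Gamma(y\oplus v)\to u$, where $v\to u$ runs through the morphisms of $\cU$ with image in $J$. Each morphism $y\oplus v\to u$ is egressive. Hence $\pi_0u/J$ is a filtered colimit of sheaves $B_\xi$ with $\xi$ ending in $u$, and $X$ has flat dimension at most $d$. By (1), the iterated extensions of torsion sheaves form a Serre subcategory containing all obstruction sheaves. This bounds the width.
\end{proof}

\section{Quotients and stable envelopes}\label{sec:quotients}

Let $\cT\subseteq\derb(\cC)$ be the full stable subcategory generated by $\cU$. Cofibres exist both in Waldhausen and in exact categories, see \cite[Section~2]{HM}.

\begin{prop}\label{prop:quotient}
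Let $\cQ$ be the cofibre of $\cU\to\cC$ in Waldhausen categories or in exact categories. Then $\cQ$ is additive, $\derb(\cQ)\simeq\derb(\cC)/\cT$, and $\K(\cQ)\simeq\K(\derb(\cC)/\cT)$.
\end{prop}
\begin{proof}
Additivity only needs a proof for the Waldhausen quotient. Consider the presheaves on $\cQ$ which send $0$ to a point and pushouts along ingressives to pullbacks. By the universal property of $\cQ$, they form a full subcategory of the additive category of left exact presheaves on $\cC$. So the Yoneda embedding identifies $\cQ$ with a full subcategory of an additive category. Since $\cQ$ has finite coproducts, it is additive.

Both $\derb(\cQ)$ and $\derb(\cC)/\cT$ are initial among stable categories with an exact functor from $\cC$ vanishing on $\cU$. The last assertion follows from Proposition~\ref{prop:GW}.
\end{proof}

For a localising invariant $E$, the fibre of $E(\cC)\to E(\cC/\cU)$ is therefore $E(\cT)$. The failure of localisation is measured by the \emph{defect}
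\[ \Delta_E(\cU,\cC):=\cofib\big(E(\cU)\to E(\cT)\big). \]
We will compute it with the following observation.

\begin{lem}\label{lem:exchange}
Let $\cX$ and $\cY$ be full stable subcategories of a small stable category $\cZ$. For every localising invariant $E$,
\[ \cofib\big(E(\cX)\to E(\cZ/\cY)\big)\simeq\cofib\big(E(\cY)\to E(\cZ/\cX)\big). \]
\end{lem}
\begin{proof}
Both sides are the cofibre of $E(\cX)\oplus E(\cY)\to E(\cZ)$.
\end{proof}

Recall also from \cite[Theorem~I.3.3]{NS} that
\begin{equation}\label{eq:verdier}
 \hom_{\cZ/\cY}(z,z')\simeq\colim_{(y\to z')\in\cY_{/z'}}\hom_\cZ\big(z,\cofib(y\to z')\big).
\end{equation}

\section{The localisation theorem}\label{sec:localisation}

\subsection{Categories with bounded t-structures}

We will use the following result.

\begin{theorem}[Burklund--Levy, Efimov]\label{thm:BLE}
Let $g\colon\cK\to\cL$ be an exact functor of small stable categories whose image generates $\cL$ up to retracts, and let $n\ge0$. Suppose that $\cK$ has a bounded t-structure and that
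\[ \fib\big(\hom_\cK(k,k')\to\hom_\cL(gk,gk')\big)\in\Sp_{\le-n-2}\quad\text{for all }k,k'\in\cK^\heartsuit. \]
Then $\cofib(\bbK(g))\in\Sp_{\le-n-2}$, and $\KH(g)$ is an equivalence.
\end{theorem}

Here is how this is obtained from the literature. The hypothesis says that $g$ is bijective on $\Ext^{\le n}$ and injective on $\Ext^{n+1}$ between objects of the heart. By \cite[Theorem~2.1]{BL} and its proof, the idempotent completion of $\cL$ has a bounded t-structure for which $g$ is t-exact, and the inclusion of hearts satisfies the hypotheses of Quillen's d\'evissage theorem. The statement about $\bbK$ is then Efimov's coconnectivity estimate. The statement about $\KH$ follows from his theorem of the heart and his d\'evissage theorem for $\KH$. These are the three theorems stated in the introduction of \cite{Efi26}.

\subsection{The reduction}

\begin{prop}\label{prop:reduction}
Suppose that $\cU\subseteq\cC$ has depth at least $m$ and width at most $d\le m$. Then there is a functor $g\colon\cK\to\cL$ satisfying the hypotheses of Theorem~\ref{thm:BLE} with $n=m-d$ such that
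\[ \Delta_E(\cU,\cC)\simeq\cofib(E(g)) \]
for every localising invariant $E$.
\end{prop}
\begin{proof}
Write $\cA:=\derb(\cU)$. Let $f\colon\cA\to\cT$ be the canonical functor, and let $f^*\colon\cT\to\Ind(\cA)=\cD(\cU)$ be the restricted Yoneda embedding. Consider the exact functor
\[ I\colon\cA\to\cD(\cU),\qquad I(a):=\fib(a\to f^*fa). \]

\emph{Step 1: the category $\cK$.} Let $\cB\subseteq\Sh(\cU)$ be the closure of the obstruction sheaves under kernels, cokernels and extensions. Let $\cK\subseteq\cD(\cU)$ consist of the bounded objects whose homotopy sheaves lie in $\cB$. This is an essentially small stable category with a bounded t-structure whose heart is $\cB$.

For $v\in\cU$, the object $I(v)\simeq(\tau_{\le-1}R\Gamma(v))[-1]$ is bounded above, and its homotopy sheaves lie in $\cB$. Since $\cU$ generates $\cA$, the same holds for $I(a)$ for every $a\in\cA$. Thus $\tau_{\ge-r}I(a)\in\cK$ for all $r$.

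\emph{Step 2: gluing.} Consider the stable category of triples $(X,t,X\to f^*t)$ with $X\in\cD(\cU)$ and $t\in\cT$. Its mapping spectra are
\[ \hom\big((X,t),(X',t')\big)\simeq\hom(X,X')\times_{\hom(X,f^*t')}\hom(t,t'). \]
For $a\in\cA$ put $\delta(a):=(a,fa,\mathrm{unit})$, and for $k\in\cK$ put $\kappa(k):=(k,0,0)$. The formula gives
\begin{equation}\label{eq:homs}
\begin{split}
 \hom\big(\delta(a),(X,t)\big)&\simeq\hom(a,X),\\
 \hom\big(\kappa(k),(X,t)\big)&\simeq\hom\big(k,\fib(X\to f^*t)\big).
\end{split}
\end{equation}
Hence $\delta$ and $\kappa$ are fully faithful, and
\[ \hom(\delta a,\kappa k)\simeq\hom(a,k),\qquad\hom(\kappa k,\delta a)\simeq\hom(k,Ia). \]
Let $\cZ$ be the full stable subcategory generated by the images of $\delta$ and $\kappa$. We regard $\cA$ and $\cK$ as subcategories of $\cZ$.

\emph{Step 3: the quotient by $\cK$.} The projection $p\colon\cZ\to\cT$ vanishes on $\cK$ and satisfies $p\delta\simeq f$. We claim that it induces an equivalence $\cZ/\cK\simeq\cT$. The two sides are generated by the objects $\delta a$ and $fa$, so it suffices to compare mapping spectra between these.

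Let $a,a'\in\cA$. By \eqref{eq:homs}, we have $\cK_{/\delta a'}\simeq\cK_{/Ia'}$. The sequence of maps $\tau_{\ge-r}Ia'\to Ia'$ is cofinal in this category, because every object of $\cK$ is bounded below. The cofibre of $\kappa(\tau_{\ge-r}Ia')\to\delta a'$ is $(X_r,fa')$, where $X_r:=\cofib(\tau_{\ge-r}Ia'\to a')$. By right completeness, the structure maps $X_r\to f^*fa'$ exhibit $f^*fa'$ as $\colim_rX_r$. Using \eqref{eq:verdier}, \eqref{eq:homs} and the compactness of $a$, we obtain
\[ \hom_{\cZ/\cK}(\delta a,\delta a')\simeq\colim_r\hom(a,X_r)\xrightarrow{\ \sim\ }\hom(a,f^*fa')\simeq\hom_\cT(fa,fa'). \]
This is the map induced by $p$, which proves the claim.

\emph{Step 4: the quotient by $\cA$.} Put $\cL:=\cZ/\cA$, and let $g\colon\cK\to\cL$ be the induced functor. Its image generates $\cL$. By Step~3 and Lemma~\ref{lem:exchange}, we have $\Delta_E(\cU,\cC)\simeq\cofib(E(g))$.

Let $k,k'\in\cB$. Denote by $\Phi_k\colon\cD(\cU)\to\Sp$ the colimit-preserving extension of the exact functor $a\mapsto\hom(k,Ia)$ on $\cA$. By \eqref{eq:verdier} and \eqref{eq:homs},
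\[ \fib\big(\hom_\cK(k,k')\to\hom_\cL(gk,gk')\big)\simeq\colim_{(a\to k')\in\cA_{/k'}}\hom(k,Ia)\simeq\Phi_k(k'). \]
Since $k$ is connective, \eqref{eq:depth} shows that $\Phi_k(\cU)\subseteq\Sp_{\le-m-2}$. So $\Phi_k[m+2]$ is a test functor. As $k'$ has flat dimension at most $d$, we conclude that $\Phi_k(k')\in\Sp_{\le d-m-2}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:reduction} and Theorem~\ref{thm:BLE} give
\[ \Delta_\bbK(\cU,\cC)\in\Sp_{\le d-m-2}\quad\text{and}\quad\Delta_{\KH}(\cU,\cC)\simeq0. \]
These are assertions (2) and (3). If instead the hypothesis holds for $\cU^\op\subseteq\cC^\op$, apply Proposition~\ref{prop:reduction} to this pair and to the invariant $E((-)^\op)$. Then use that $g^\op$ also satisfies the hypotheses of Theorem~\ref{thm:BLE}.

It remains to deduce (1) from (2). Let $\cT'$ be the closure of $\cT$ under retracts in $\derb(\cC)$. The localisation theorem for stable categories \cite[Theorem~6.1]{HLS} and Proposition~\ref{prop:quotient} yield a cofibre sequence
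\[ \K(\cT')\to\K(\cC)\to\K(\cC/\cU). \]
Consider the maps $\K(\cU)\to\K(\cT')\to\tau_{\ge0}\bbK(\cT)$. The composite is an equivalence by (2), because $\cU$ is idempotent complete. By cofinality, the second map is injective on $\pi_0$ and bijective on higher homotopy groups. Hence the first map is an equivalence.
\end{proof}

\section{Applications}\label{sec:applications}

We first recall the conditions of \cite[Definition~1.1]{Win}. Call an egressive of $\cC$ a \emph{reduction} if its fibre lies in $\cU$. Reductions are closed under composition.

The subcategory $\cU$ is \emph{left filtering} if for all $u\in\cU$, $x\in\cC$ and $i\ge0$, every element of $\pi_ih_x(u)$ is killed by some reduction $x\epi x'$. It is \emph{right filtering} if $\cU^\op$ is left filtering in $\cC^\op$. It is \emph{strongly left filtering} if it is left filtering and the following holds: for every ingressive $x\mono y$ and every reduction $q$ with source $y$, there is a morphism from $x\mono y$ to an ingressive $x'\mono y'$ whose two components are reductions, such that $y\to y'$ factors through $q$.

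\begin{prop}\label{prop:filtering}
A left filtering subcategory has width at most $1$. A strongly left filtering subcategory has width $0$.
\end{prop}
\begin{proof}
Let $\cU$ be left filtering, and fix a test functor $\Phi$. If $y\epi y'$ is a reduction with fibre $v$, then $R^1(v)=0$. So \eqref{eq:NB} gives a cofibre sequence
\begin{equation}\label{eq:reduction}
 v\to\Gamma(y)\to\Gamma(y').
\end{equation}

\emph{Step 1: every element of $\pi_*\Phi(\Gamma y)$ is killed by a reduction.} Consider the objects $P\in\Fun^\oplus(\cU^\op,\Sp)$ such that, for all $y\in\cC$, every element of $\pi_*\hom(P,h_y)$ is killed by a reduction. This class contains the representable functors by assumption. It is closed under shifts. It is also closed under extensions, because reductions compose. So it contains the stable subcategory generated by the representables. The claim follows, since $h_y$ is a filtered colimit of objects of that subcategory and $\Phi\Lambda$ preserves colimits.

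By \eqref{eq:reduction}, every element of $\pi_i\Phi(\Gamma y)$ therefore comes from $\pi_i\Phi(v)$ for some $v\in\cU$. Hence $\Gamma(y)$ is flat.

\emph{Step 2: $N_\xi$ is flat.} Let $\xi=(x\mono y\epi z)$ be exact, and let $s\in\pi_i\Phi(N_\xi)$. Choose a reduction $x\epi x'$ killing the boundary of $s$ in $\pi_{i-1}\Phi(\Gamma x)$. Let $\xi'=(x'\mono y'\epi z)$ be the pushout of $\xi$. Then $y\to y'$ is a reduction with the same fibre as $x\to x'$. So \eqref{eq:reduction} shows that $N_\xi\simeq N_{\xi'}$, and hence $B_\xi\cong B_{\xi'}$. By construction, $s$ lifts to $\pi_i\Phi(\Gamma y')$. If $i>0$, this group vanishes and $s=0$.

By \eqref{eq:NB}, all sheaves $B_\xi$ have flat dimension at most $1$. Lemma~\ref{lem:torsion} shows that the same holds for all torsion sheaves, and that the width is at most $1$.

\emph{Step 3: the strongly filtering case.} By Lemma~\ref{lem:torsion}, it suffices to show that every $s\in\pi_1\Phi(B_\xi)$ vanishes. The boundary map
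\[ \partial\colon\pi_1\Phi(B_\xi)\to\pi_0\Phi(N_\xi) \]
is injective, because $\Gamma(z)$ is flat. After replacing $\xi$ as in Step~2, we may assume that $\partial s$ lifts to $\pi_0\Phi(\Gamma y)$. Choose a reduction $q$ killing this lift. The strong filtering condition provides a morphism of exact sequences $\xi\to\xi'$ such that $x\to x'$ is a reduction and $y\to y'$ factors through $q$. This morphism kills $\partial s$. As $\partial$ is also injective for $\xi'$, it kills $s$.

Since $R^1$ vanishes on the fibre of $x\to x'$, the map $R^1(x)\to R^1(x')$ is injective. Hence so is $B_\xi\to B_{\xi'}$. Its cokernel is a subquotient of $R^1(x')$, so it is torsion and has flat dimension at most $1$. Therefore $\pi_1\Phi(B_\xi)\to\pi_1\Phi(B_{\xi'})$ is injective, and $s=0$.
\end{proof}

Applying Theorem~\ref{thm:main} with $m=1$ proves Corollary~\ref{cor:filtering}. The sharpness of the bounds is shown in Example~\ref{ex:sharp-filtering}.

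\begin{ex}
Theorem~\ref{thm:main} also applies in the following situations.
\begin{enumerate}
 \item Suppose that $\cU$ is left special, that is, every egressive of $\cC$ onto an object of $\cU$ is refined by an egressive of $\cU$. Then $B_\xi=0$ whenever $\xi$ ends in $\cU$. So all torsion sheaves vanish and the depth is infinite. This recovers the localisation theorem for special subcategories, in all degrees.
 \item Let $\cU$ be an ordinary exact category in which every morphism is an egressive followed by a monomorphism, for instance a quasi-abelian category. Every sheaf is a filtered colimit of cokernels of morphisms of $\cU$. By assumption, each such cokernel is the cofibre of a monomorphism of $\cU$. So all sheaves have flat dimension at most $1$, and the theorem holds in every ambient category $\cC$. If $\cU$ is abelian, these cokernels lie in $\cU$ and the width is $0$.
 \item Let $P$ be an object of an idempotent complete ordinary exact category $\cC$. Suppose that the ring $R=\mathrm{End}(P)$ has weak global dimension at most $d\ge1$, and that $\Ext^i_\cC(P,P)=0$ for $1\le i\le d$. The summands of finite sums of copies of $P$ form a subcategory $\cU$ of depth at least $d$ and width at most $d$. Thus $\K(R)\to\K(\cC)\to\K(\cC/\cU)$ is a cofibre sequence. The ring $R$ need not be coherent.
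\end{enumerate}
\end{ex}

\section{Optimality}\label{sec:optimality}

\subsection{The hypothesis is necessary}

Let $\cX$ be a small stable category, and let $M$ be a colimit-preserving endofunctor of $\Ind(\cX)$. The pairs $(x,x\to Mx)$ with $x\in\cX$ form a stable category. Write $\Nil(\cX;M)$ for the full stable subcategory generated by the pairs $(x,0)$. Then
\begin{equation}\label{eq:nil}
 \hom\big((x,0),(x',0)\big)\simeq\hom(x,x')\oplus\hom(x,Mx')[-1].
\end{equation}
The functor $x\mapsto(x,0)$ has a retraction, so
\[ \bbK(\Nil(\cX;M))\simeq\bbK(\cX)\oplus\widetilde\bbK(\cX;M) \]
for some spectrum $\widetilde\bbK(\cX;M)$. The next lemma is a version of the Nil-Nil theorem of Davis, Khan and Ranicki \cite{DKR}.

\begin{lem}\label{lem:cyclic}
Let $\alpha\colon\Ind(\cY)\to\Ind(\cX)$ and $\beta\colon\Ind(\cX)\to\Ind(\cY)$ preserve colimits. Then $\widetilde\bbK(\cX;\alpha\beta)\simeq\widetilde\bbK(\cY;\beta\alpha)$.
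\end{lem}
\begin{proof}
Consider the stable category of tuples $(x,y,\varphi\colon x\to\alpha y,\psi\colon y\to\beta x)$ with $x\in\cX$ and $y\in\cY$. It contains $\cX$ and $\cY$ as full subcategories. Let $\cZ$ be the stable subcategory which they generate. The functor
\[ p\colon\cZ\to\Nil(\cX;\alpha\beta),\qquad(x,y,\varphi,\psi)\mapsto(x,\alpha(\psi)\varphi) \]
vanishes on $\cY$.

Let $x,x'\in\cX$. The cofibres of the maps from objects of $\cY$ to $x'$ are the tuples $(x',y,0,\psi)$, indexed by $(y,\psi)\in\cY_{/\beta x'}$. The mapping spectrum from $x$ to such a tuple is $\hom(x,x')\oplus\hom(x,\alpha y)[-1]$. The functor $p$ acts on the second summand through $\alpha(\psi)$. Passing to the colimit, \eqref{eq:verdier} and \eqref{eq:nil} show that $p$ induces an equivalence $\cZ/\cY\simeq\Nil(\cX;\alpha\beta)$. By symmetry, $\cZ/\cX\simeq\Nil(\cY;\beta\alpha)$. Now apply Lemma~\ref{lem:exchange}.
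\end{proof}

\begin{lem}\label{lem:nonvanishing}
Let $k$ be a prime field. Let $M$ be a colimit-preserving endofunctor of $\Mod_k$ with $\pi_jM(k)\ne0$ for some $j\ge1$. Then $\widetilde\bbK(\Perf(k);M)$ has a non-zero homotopy group in some positive degree.
\end{lem}
\begin{proof}
The category $\Nil(\Perf(k);M)$ is generated by $(k,0)$. The endomorphism ring of this object is a left exact functor of $M$ with values in rings over $k$. It therefore lifts to spectrum objects, and is a trivial square-zero extension $k\oplus V$ by \cite[Theorem~7.3.4.13]{HA}. By \eqref{eq:nil}, the underlying spectrum of $V$ is $M(k)[-1]$. Let $i\ge0$ be minimal with $\pi_iV\ne0$.

For a $k$-bimodule $W$, put $F(W):=\cofib(\bbK(k)\to\bbK(k\oplus W))$. The Dennis trace, followed by projection to the part of weight one, gives a natural map
\[ \mathrm{tr}\colon F(W)\to\Sigma\THH(k;W) \]
whose target is exact in $W$. If $W$ is $i$-connective, then $\mathrm{tr}$ is an isomorphism on $\pi_{i+1}$, see \cite{DM} and \cite[Chapter~5]{DGM}. Since $k$ is a prime field, this group is $\pi_iW$.

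Let $G$ be the fibre of $F(V)\to F(\tau_{\le-1}V)$. By naturality and exactness, the trace for $\tau_{\ge0}V$ factors as
\[ F(\tau_{\ge0}V)\to G\to\Sigma\THH(k;\tau_{\ge0}V). \]
Hence $\pi_{i+1}G\ne0$. Theorem~\ref{thm:BLE} applies with $n=0$ to $\Perf(k)\to\Perf(k\oplus\tau_{\le-1}V)$, so $F(\tau_{\le-1}V)\in\Sp_{\le-2}$. It follows that $\pi_{i+1}F(V)\cong\pi_{i+1}G\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} shows that (1) implies (2). Conversely, suppose that $B\in\cB$ has flat dimension greater than $m$.

The colimit-preserving functors $\cD(\cU)\to\Sp$ form the category $\cD(\cU^\op)$. We write $A\otimes X$ for the value of $A\in\cD(\cU^\op)$ on $X\in\cD(\cU)$. Test functors correspond to coconnective objects. These are built from non-positive shifts of sheaves by extensions and filtered colimits. Hence there are a sheaf $A$ on $\cU^\op$ and an integer $j>m$ with $\pi_j(A\otimes B)\ne0$.

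We may assume that $A$ and $B$ are sheaves of vector spaces over the same prime field $k$. Indeed, if $\pi_j(A\otimes B)$ is not a torsion group, we rationalise both sheaves. Otherwise, this group has an element of prime order $p$. Then
\[ \pi_{j+1}\big(A\otimes\cofib(p\colon B\to B)\big)\ne0. \]
So we can replace $B$ by the kernel or the cokernel of $p$, at the cost of possibly increasing $j$. Now $\pi_j(A\otimes B)$ is killed by $p$, and the same argument applies to $A$. None of these replacements leaves $\cB$.

Define colimit-preserving functors
\[ \alpha\colon\Mod_k\to\cD(\cU),\quad\alpha(k):=B,\qquad\beta\colon\cD(\cU)\to\Mod_k,\quad\beta(X):=(A\otimes X)[-m], \]
and put $\cC:=\Nil(\derb(\cU);\alpha\beta)$. For $v\in\cU$, the $k$-module $A\otimes v$ is coconnective. So $\alpha\beta(v)[-1]$ is a sum of objects $B[-i]$ with $i\ge m+1$. By \eqref{eq:nil}, the functor $\derb(\cU)\to\cC$ is thus bijective on $\Ext^{\le m}$ between objects of $\cU$. As $m\ge1$, it embeds $\cU$ as an extension-closed subcategory of the stable category $\cC$. Moreover,
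\[ R\Gamma(v)\simeq v\oplus\alpha\beta(v)[-1]. \]
Hence the depth is at least $m$, and the obstruction sheaves are sums of copies of $B$.

Since $\cU$ generates $\cC$, we have $\K(\cC/\cU)\simeq0$. On the other hand, $\pi_{j-m}\beta\alpha(k)\ne0$. By Lemmas~\ref{lem:cyclic} and~\ref{lem:nonvanishing}, the map $\K(\cU)\to\K(\cC)$ fails to be surjective on some positive homotopy group. So (2) does not hold.
\end{proof}

\subsection{The range is optimal}

Efimov proves that his estimates are sharp; see the section on sharpness in \cite{Efi26}. We use this in the following form.

\begin{theorem}[Efimov]\label{thm:examples}
For every $n\ge0$, there are a small abelian category $\cH$ and a functor $g\colon\derb(\cH)\to\cL$ which satisfies the hypotheses of Theorem~\ref{thm:BLE} and is not surjective on $\bbK_{-n-2}$. For $n\ge1$, it is the realisation functor of a bounded t-structure on $\cL$ with heart $\cH$. For $n=0$, it is induced by an inclusion $\cH\subseteq\cH'$ of abelian categories which satisfies the hypotheses of the d\'evissage theorem.
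\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $g$ as in Theorem~\ref{thm:examples} for $n=m-d$. If $d=0$, the inclusion $\cH\subseteq\cL$ is the required example. So let $d\ge1$, and put $\cK:=\derb(\cH)$.

For $h\in\cH$, consider the objects $Ph:=(h\xrightarrow{\id}h)$ and $Qh:=(h\to0)[d-1]$ of the arrow category $\Ar(\cK)$. Then
\begin{gather*}
 \hom(Ph,Ph')\simeq\hom(Qh,Qh')\simeq\hom(h,h'),\\
 \hom(Ph,Qh')\simeq\hom(h,h')[d-1],\qquad\hom(Qh,Ph')\simeq0.
\end{gather*}
Let $\cU\subseteq\Ar(\cK)$ be the extension-closed subcategory of arrows with target in $\cH$ and fibre in $\cH[d-1]$. Every $u\in\cU$ sits in an exact sequence $Qh'\mono u\epi Ph$, classified by an element of $\Ext^d_\cH(h,h')$. Classes in positive Ext groups of $\cH$ are killed by epimorphisms. Hence $u$ receives an egressive from an object $Ph''\oplus Qh'$. For the same reason, the displayed formulas now show that all obstruction sheaves of $\cU\subseteq\Ar(\cK)$ vanish. As $\cU$ generates $\Ar(\cK)$, we obtain $\derb(\cU)\simeq\Ar(\cK)$.

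Let $\cC$ be the stable category of triples $(X\in\cK,\,Y\in\cL,\,gX\to Y)$. The evident functor $f\colon\Ar(\cK)\to\cC$ preserves the first three mapping spectra displayed above. It changes the fourth to
\[ \fib\big(\hom_\cK(h,h')\to\hom_\cL(gh,gh')\big)[1-d]\in\Sp_{\le-m-1}. \]
So $f$ embeds $\cU$ as an extension-closed subcategory of depth at least $m$.

To bound the width, consider the fully faithful functor
\[ \rho\colon\Ind(\cK)\to\Ar(\Ind(\cK))\simeq\cD(\cU),\qquad Y\mapsto(0\to Y)[d]. \]
Its essential image consists of the objects $Z$ with $\hom(Ph,Z)\simeq0$ for all $h$. It therefore contains $\tau_{\le-1}R\Gamma(v)$ for every $v\in\cU$. We have $\hom(Qh,\rho Y)\simeq\hom(h,Y)$, so $\rho$ is left t-exact. The cofibre sequence
\[ Qh\to\rho(h)\to Ph[d] \]
shows that $\rho$ is right t-exact, and that $\rho(h)$ has flat dimension at most $d$. Thus $\rho(\Ind(\cH))$ contains the obstruction sheaves, is closed under kernels, cokernels and extensions, and consists of sheaves of flat dimension at most $d$.

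Finally, $\cU$ generates $\cC$ up to retracts. By additivity, $\bbK(f)$ is the direct sum of $\bbK(g)$ and the identity of $\bbK(\cK)$. So it is not surjective on $\pi_{d-m-2}$.
\end{proof}

\begin{ex}\label{ex:sharp-filtering}
Both bounds in Corollary~\ref{cor:filtering} are attained.
\begin{enumerate}
 \item Take $n=1$ in Theorem~\ref{thm:examples}. The heart $\cH$ is strongly left filtering in $\cL_{\le0}$, as witnessed by the reductions $x\to\tau_{\le-1}x$. Since $\derb(\cL_{\le0})\simeq\cL$, the defect is $\cofib(\bbK(g))$. It is non-zero in degree $-3$.
 \item Take $n=0$. Let $\cC$ be the abelian category of morphisms $h\to h'$ with $h\in\cH$ and $h'\in\cH'$, and let $\cU$ consist of the epimorphisms. This subcategory is closed under extensions and quotients, so it is left filtering. It generates $\derb(\cC)$. By additivity, source and target induce equivalences
 \[ \bbK(\cU)\simeq\bbK(\cH)\oplus\bbK(\cH),\qquad\bbK(\cC)\simeq\bbK(\cH)\oplus\bbK(\cH'). \]
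 So the defect is again $\cofib(\bbK(g))$, and it is non-zero in degree $-2$.
\end{enumerate}
In (2), the strong filtering condition fails for the ingressive $(0\to h)\mono(h\xrightarrow{\id}h)$ with $h\ne0$ and the reduction of its target to $0$. Note that $\cU$ is the kernel of a Bousfield localisation with egressive units. The criterion in \cite[Section~6]{Win} for such kernels to be strongly filtering uses that the localisation preserves ingressives, which is not the case here.
\end{ex}

\appendix

\section{K-theory of additive Waldhausen categories}

The following extends \cite[Theorem~1.7]{SW} beyond exact categories. The proof uses that theorem and Theorem~\ref{thm:BLE}.

\begin{prop}\label{prop:GW}
For every additive Waldhausen category $\cW$, the map $\eta\colon\K(\cW)\to\K(\derb(\cW))$ is an equivalence.
\end{prop}

Let $\cW^\oplus$ be $\cW$ with the split exact structure, and put $\cP:=\derb(\cW^\oplus)$. Mapping spectra in $\cP$ between objects of $\cW$ are connective. Let $\cS$ be the stable category of sequences $\xi=(x\to y\to z)$ in $\cP$ equipped with a nullhomotopy of the composite. The total fibre functor $t\colon\cS\to\cP$ has a fully faithful left adjoint, so it is the Verdier quotient by its kernel $\cS_0$.

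Let $\cE\subseteq\cS$ be the full subcategory of exact sequences of $\cW$, and let $\cN\subseteq\cP$ be the stable subcategory generated by $t(\cE)$. Comparing universal properties gives $\derb(\cW)\simeq\cP/\cN$.

\begin{lem}\label{lem:N}
The subcategory $\cE\subseteq\cS$ is extension-closed, and the canonical functor $\cE\to S_2\cW$ is exact. The category $\cN$ has a bounded t-structure with heart $t(\cE)$.
\end{lem}
\begin{proof}
Consider a morphism $x'\oplus x''\to y'\oplus y''$ in $\cW$ given by a triangular matrix with ingressive diagonal entries $i'$ and $i''$. It is a composite of $i'\oplus\id$, a shear automorphism and $\id\oplus i''$, so it is ingressive. We call such morphisms \emph{triangular}.

Let $\xi\in\cS$ have terms in $\cW$. The embedding $\cP^\op\to\Fun^\oplus(\cW,\Sp)$ sends $t(\xi)$ to the total cofibre $e_\xi$ of $\hom(z,-)\to\hom(y,-)\to\hom(x,-)$. This functor is discrete if and only if $\xi$ is a cofibre sequence in $\cW$. In that case,
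\[ e_\xi\cong\coker\big(\pi_0\hom(y,-)\to\pi_0\hom(x,-)\big). \]
An extension $\xi'\to\xi\to\xi''$ of objects of $\cE$ splits termwise. Therefore $x\to y$ and $x\sqcup_{x'}y'\to y$ are triangular, and $e_\xi$ is discrete. This proves the first sentence of the lemma.

It remains to show that the functors $e_\xi$ with $\xi\in\cE$ are closed under extensions, cokernels and kernels in $\Fun^\oplus(\cW,\Ab)$. By the horseshoe lemma, an extension is presented by a triangular morphism. Now let $\varphi\colon e_\xi\to e_{\xi'}$ be a map, represented by a morphism $x'\to x$. Its cokernel is presented by the triangular morphism $x'\to x\oplus y'$. Its image is presented by the ingressive $x\mono x\sqcup_{x'}y'$. The latter argument shows that every finitely generated subfunctor of any $e_\xi$ has the required form. This applies to the kernel of $\varphi$, which is finitely generated because the image is finitely presented.
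\end{proof}

\begin{lem}\label{lem:section}
The map $\K(t)\colon\K(\cE)\to\K(\cN)$ has a section which is natural in $\cW$.
\end{lem}
\begin{proof}
The category $\cS_0$ is generated by the objects $(w=w\to0)$ and $(0\to w=w)$ with $w\in\cW$. Let $s$ be one of these, and let $\xi\in\cE$. The spectra $\hom_\cS(s,\xi)$ and $\hom_\cS(\xi,s)$ are mapping spectra between $w$ and a term of $\xi$, so they are connective. Hence $s$ is projective and injective in $\cE$, and the corresponding mapping spectra in $\derb(\cE)$ are connective as well. So $\derb(\cE)\to\cS$ is an equivalence on all mapping spectra into or out of $s$. It follows that $\cS_0$ is also a full subcategory of $\derb(\cE)$, and that it is closed under retracts there.

Put $\cN':=\derb(\cE)/\cS_0$. For $\xi,\xi'\in\cE$, the previous paragraph and \eqref{eq:verdier} show that the maps
\[ \hom_{\cN'}(\xi,\xi')\to\hom_\cN(t\xi,t\xi')\quad\text{and}\quad\hom_{\derb(\cE)}(\xi,\xi')\to\hom_\cS(\xi,\xi') \]
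have the same fibre. By \eqref{eq:depth}, it lies in $\Sp_{\le-3}$. Therefore the extension closure of the image of $\cE$ in $\cN'$ is equivalent to $\cN^\heartsuit$ as an exact category. Theorem~\ref{thm:BLE} now applies to the functors from $\derb(\cN^\heartsuit)$ to $\cN'$ and to $\cN$. Together with cofinality, it shows that $\K(\cN')\simeq\K(\cN)$.

We obtain a cofibre sequence
\[ \K(\cS_0)\to\K(\cE)\to\K(\cN). \]
By additivity, evaluation at the outer terms $x$ and $z$ gives a natural retraction $\K(\cE)\to\K(\cP)\oplus\K(\cP)\simeq\K(\cS_0)$ of the first map. This splits the sequence naturally.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GW}]
Since $\cN$ has a bounded t-structure, it is idempotent complete. Using $\K(\cP)\simeq\K(\cW^\oplus)$, we get a cofibre sequence
\[ \K(\cN)\to\K(\cW^\oplus)\to\K(\derb(\cW)). \]
By additivity in $\cP$, the composite
\[ \K(\cE)\to\K(\cN)\to\K(\cW^\oplus)\to\K(\cW) \]
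is $\K(x)-\K(y)+\K(z)$, where $x,y,z\colon\cE\to\cW$ are the evaluation functors. By Lemma~\ref{lem:N} and additivity in $\cW$, it is naturally nullhomotopic. By Lemma~\ref{lem:section}, so is $\K(\cN)\to\K(\cW)$. This yields a natural map
\[ r\colon\K(\derb(\cW))\to\K(\cW) \]
under $\K(\cW^\oplus)$.

The natural endomorphism $\theta:=r\eta$ of $\K(\cW)$ is compatible with the map from the groupoid core $\iota\cW$. Evaluate it on the additive Waldhausen categories $S_\bullet\cW$. The additivity theorem implies that the maps
\[ |\iota S_\bullet\cW|\to\Omega^\infty|\K(S_\bullet\cW)|\quad\text{and}\quad\Sigma\K(\cW)\to|\K(S_\bullet\cW)| \]
are equivalences, see \cite[Section~1.5]{Wal} and \cite[Section~7]{Bar16}. The first shows that $\theta$ acts invertibly on $|\K(S_\bullet\cW)|$. The second then shows that it acts invertibly on $\K(\cW)$. So $\eta$ has a left inverse.

If $\cW$ is stable, then $\eta$ is an equivalence, and hence so is $r$. For general $\cW$, naturality of $r$ along $\cW\to\derb(\cW)$ therefore shows that $\eta r$ is an equivalence. So $\eta$ has a right inverse as well.
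\end{proof}

\end{document}
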